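\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{de}[theo]{Definition}
\renewcommand{\qedsymbol}{{\bf Q.E.D.}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}

\title{$L^2$ cohomology of manifolds with flat ends,\\ by Stokes' formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Carron computed the $L^2$-harmonic forms of a complete manifold with flat ends in terms of its topology. We prove his theorem with Stokes' formula and Hodge theory on the compact cross-sections of the ends. One argument covers parabolic and non-parabolic ends. We also show that the boundary condition in the theorem must in general be averaged over a finite group, and we determine when the average can be omitted.
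\end{abstract}

\centerline{\bf R\'esum\'e:}
\vskip0.25cm
Le th\'eor\`eme de G.~Carron sur les formes harmoniques $L^2$ des vari\'et\'es \`a bouts plats est red\'emontr\'e \`a l'aide de la formule de Stokes et de la th\'eorie de Hodge des sections compactes des bouts. La condition au bord qui figure dans son \'enonc\'e est pr\'ecis\'ee.

\vskip0.5cm
{\it Mathematics Subject Classification (2020): 58A14, 58J10, 53C20.}

\section{Introduction}

For a connected complete Riemannian manifold $(M^n,g)$, $n\ge2$, let $\cH^k(M)$ be the space of square integrable $k$-forms annihilated by $d$ and $\delta$. It is isomorphic to the reduced $L^2$-cohomology of $M$. On a closed manifold it is the de Rham cohomology $H^k(M)$. On an open manifold it depends on the geometry at infinity, and each class of ends calls for its own description.

J.~Dodziuk \cite{Dod} raised this problem for manifolds which are flat outside a compact set, and G.~Carron \cite{flat} solved it. Our purpose is to give a short proof of Carron's theorem. Here is the statement for one end; Theorem~\ref{main} allows any number of ends, of any types. No orientability is assumed.

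\begin{theo}\label{one}
Suppose that $M$ has a single end $E$, which is flat, and let $N$ be the compact manifold obtained by cutting off $E$.
\begin{enumerate}
\item If $\vol B_x(r)=O(r^2)$, then
$$\cH^k(M)\simeq\ima\big(H^k_c(M)\to H^k(M)\big).$$
\item Otherwise $\partial N$ is finitely covered by $\Sph^{\nu-1}\times\T$, where $\nu\ge3$ and $\T$ is a flat torus on which $\pi_1(E)$ acts through a finite group $G$. Let $\pi:\T\to\partial N$ be the resulting immersion and put $P=\frac1{|G|}\sum_{\gamma\in G}\gamma^*\pi^*$. Then
$$\cH^k(M)\simeq H^k(N,\ker P),$$
the cohomology of the complex of smooth forms on $N$ annihilated by $P$.
\end{enumerate}
\end{theo}

The statement in \cite{flat} (we always refer to the arXiv version) has $\ker\pi^*$ in place of $\ker P$. The proof given there works with the invariant cohomology $H^*(\T)^G$, so the average is implicit in it. Without the average the statement fails for a flat quotient of $\R^3\times\T^2$. In \S\ref{literal} we compute the unaveraged groups as well, and so prove the unaveraged statement in every case where it is true. Moreover, we do not require a finite cover of the end to be a Riemannian product; this lets in quotients by screw motions of irrational angle.

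Cylindrical ends were treated by Atiyah, Patodi and Singer \cite{APS}. The proof in \cite{flat} rests on the Fredholm theory of Dirac operators which are non-parabolic at infinity, and on a formula for their extended index. These give exact sequences, into which one inserts the $L^2$-cohomology of each type of end. Carron later found more elementary proofs for parabolic ends and for Euclidean ends \cite{parab}; the parabolic case uses a radial homotopy operator, a Hardy inequality and cut-off functions. The theorem of Hausel, Hunsicker and Mazzeo \cite{HHM} on fibred boundary metrics, extended to Seifert fibrations by Gell-Redman and Rochon \cite{GR}, covers many flat ends, by means of pseudodifferential operators and intersection cohomology.

We need none of these tools, and we never estimate a primitive on an end. Their role is played by an inequality on the cross-section $\Sigma_r$ at distance $r$:
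$$\Big|\int_{\Sigma_r}a\wedge db\,\Big|\le Cr\,\|da\|_{L^2(\Sigma_r)}\|db\|_{L^2(\Sigma_r)}.$$
For a flat end it follows in a few lines from the case $r=1$. As $1/r$ is not integrable, it removes the boundary term at infinity in Stokes' formula, except for a finite dimensional part which is handled by Poincar\'e duality. Apart from textbook results, we quote only the classification of flat ends by Eschenburg and Schroeder \cite{ES}, on which the statement itself depends.

Several ideas are borrowed. The estimate of periods which opens the proof of Proposition~\ref{stokes} is that of \cite[\S3.3]{parab}. The normalization of the primitive extends the choice of a constant made in degree one in \cite[\S3.2]{parab}. The use of linear growth goes back to vanishing theorems such as those of Jost--Zuo \cite{JZ} and Hitchin \cite{Hit}. Well-chosen cross-sections and Lagrangian boundary conditions come from Cheeger's work on cones \cite{Ch1,Ch2}. Detecting $L^2$ classes by duality is an argument of de Rham \cite{dR} and Anderson \cite{And}.

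Section~2 collects classical facts. Section~3 contains the analysis at infinity, and Section~4 its topological consequence. Flat ends are treated in Section~5.

\section{Harmonic forms and boundary conditions.}

We write $\Omega(X)$ for the complex of forms on $X$ which are smooth up to the boundary.

\subsection{Harmonic forms.}
By the Hodge--de Rham--Kodaira decomposition \cite{dR}, the space of weakly closed $L^2$ forms on $M$ is the orthogonal sum $\cH(M)\oplus\overline{dC_0^\infty}$, and the elements of $\cH(M)$ are smooth. Hence, if $M$ is oriented and $\alpha,\beta$ are weakly closed $L^2$ forms of complementary degrees,
\begin{equation}\label{kodaira}
\alpha\perp\cH(M)\quad\Longrightarrow\quad\int_M\alpha\wedge\beta=0 .
\end{equation}

Let $\Sigma$ be a closed oriented Riemannian manifold, and $\ell$ the least positive eigenvalue of its Laplacian on forms of all degrees. Then
\begin{equation}\label{link}
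\Big|\int_\Sigma a\wedge db\,\Big|\le\ell^{-1/2}\,\|da\|\,\|db\|\qquad(a,b\in\Omega(\Sigma)).
\end{equation}
Indeed $a$ may be replaced by its coexact part, whose norm is at most $\ell^{-1/2}\|da\|$.

The pairing $\int_\Sigma a\wedge b$ is non-degenerate on the finite dimensional space $\cH(\Sigma)$. We denote by $\cL^\circ$ the annihilator of a graded subspace $\cL\subset\cH(\Sigma)$.

\subsection{Compact manifolds with boundary.}
Let $N^n$ be a compact Riemannian manifold, and $\iota:\Sigma\to N$ the inclusion of its boundary. For a subcomplex $B\subset\Omega(\Sigma)$, for instance a graded subspace of $\cH(\Sigma)$, put
$$\Omega(N,B)=\{\omega\in\Omega(N),\ \iota^*\omega\in B\},$$
and let $H^k(N,B)$ be its cohomology. Since $\iota^*$ is onto, subcomplexes $B'\subset B$ give an exact sequence
\begin{equation}\label{short}
0\to\Omega(N,B')\to\Omega(N,B)\to B/B'\to0 .
\end{equation}
In particular, if $B'\subset B$ induces an isomorphism in cohomology, then so does $\Omega(N,B')\subset\Omega(N,B)$.

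\begin{lem}\label{dual}
Let $N$ be oriented, let $\cL\subset\cH(\Sigma)$ be graded, and let $\omega\in\Omega^k(N,\cL)$ be closed. If $\int_N\omega\wedge\beta=0$ for all closed $\beta\in\Omega^{n-k}(N,\cL)$, then $\omega\in d\,\Omega^{k-1}(N,\cL^\circ)$.
\end{lem}

\begin{proof}
Let $\cR\subset\cH(\Sigma)$ consist of the harmonic forms which are pull-backs of closed forms on $N$; it represents the image of $H^*(N)\to H^*(\Sigma)$. Under Poincar\'e--Lefschetz duality, the transpose of this map is, up to sign, the coboundary map of the pair $(N,\Sigma)$. Hence $\cR^\circ=\cR$.

By the same duality, the hypothesis for $\iota^*\beta=0$ gives $\omega=d\eta$. The form $\iota^*\omega$ is harmonic and exact, hence zero. So $\iota^*\eta$ is closed, and after adding an exact form to $\eta$ it is harmonic. By Stokes' formula, the hypothesis now says that $\iota^*\eta\in(\cL\cap\cR)^\circ=\cL^\circ+\cR$. Subtracting a closed form from $\eta$, we get $\iota^*\eta\in\cL^\circ$.
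\end{proof}

\section{When does Stokes' formula hold at infinity.}

Let $\Sigma^{n-1}$ be closed and oriented, not necessarily connected, and equip $E=[1,\infty)\times\Sigma$ with a metric $dr^2+g_r$. Forms on $\Sigma$ are regarded as forms on $E$ by pull-back, and $\cH(\Sigma)$ refers to $g_1$. For a form $\alpha$ on $E$, let $\|\alpha\|_r$ be the $L^2$ norm of its pull-back to $\Sigma_r=(\{r\}\times\Sigma,g_r)$. Then
$$\int_1^\infty\|\alpha\|_r^2\,dr\le\|\alpha\|^2_{L^2(E)},$$
with equality for forms coming from $\Sigma$. As $1/r$ is not integrable,
\begin{equation}\label{slices}
\liminf_{r\to\infty}\ r\,\|\alpha\|_r\|\beta\|_r=0\qquad\text{for all smooth }\alpha,\beta\in L^2(E).
\end{equation}

\begin{de}\label{adm}
Let $\cL\subset\cH(\Sigma)$ be a graded subspace. The pair $(E,\cL)$ is admissible if
\begin{enumerate}
\item[(i)] $\cL\subset L^2(E)$ and $\cL\subset\cL^\circ$;
\item[(ii)] $\|\mu\|_r^2=O(r)$ for each $\mu\in\cL^\circ$;
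\item[(iii)] there is a constant $C$ such that $\big|\int_\Sigma a\wedge db\,\big|\le Cr\,\|da\|_r\|db\|_r$ for all $a,b\in\Omega(\Sigma)$ and $r\ge1$.
\end{enumerate}
\end{de}

A finite disjoint union of admissible pairs is admissible.

\begin{pro}\label{stokes}
Let $(E,\cL)$ be admissible. Every smooth closed $L^2$ $k$-form on $E$ can be written $\alpha=\lambda+d\eta$, with $\lambda\in\cL$ and $\eta$ smooth. Moreover $\eta$ can be chosen so that
$$\lim_{r\to\infty}\int_{\Sigma_r}\eta\wedge\beta=0$$
for every smooth closed $L^2$ $(n-k)$-form $\beta$ on $E$.
\end{pro}

\begin{proof}
Since $E$ retracts onto $\Sigma$, we can write $\alpha=\lambda+d\eta$ with $\lambda\in\cH^k(\Sigma)$. For $\mu\in\cL^\circ$ and all $r$, (ii) gives
$$\Big|\int_\Sigma\lambda\wedge\mu\,\Big|^2=\Big|\int_{\Sigma_r}\alpha\wedge\mu\,\Big|^2\le C_\mu\, r\,\|\alpha\|_r^2 .$$
By (\ref{slices}) the left side is zero. Thus $\lambda\in\cL^{\circ\circ}=\cL$, which is the first assertion.

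By (i), $d\eta\in L^2$. For $\beta$ smooth, closed and $L^2$, the form $d(\eta\wedge\beta)=d\eta\wedge\beta$ is therefore integrable, and by Stokes' formula the limit
$$I(\beta)=\lim_{r\to\infty}\int_{\Sigma_r}\eta\wedge\beta$$
exists. By Poincar\'e duality on $\Sigma$, there is $w\in\cH^{k-1}(\Sigma)$ such that $I(\mu)=\int_\Sigma w\wedge\mu$ for all $\mu\in\cL$ of degree $n-k$. Replacing $\eta$ by $\eta-w$, we arrange that $I$ vanishes on these $\mu$.

Now apply the first assertion to $\beta$: we have $\beta=\mu+d\theta$ with $\mu\in\cL$ and $d\theta\in L^2$. Then (iii) and (\ref{slices}) give
\[|I(\beta)|=|I(d\theta)|\le\liminf_{r\to\infty}\ Cr\,\|d\eta\|_r\|d\theta\|_r=0 .\qedhere\]
\end{proof}

\section{The topology of $L^2$-harmonic forms.}

Let $M=N\cup_\Sigma E$ be oriented, with $N$ compact and $(E,\cL)$ admissible. For a closed form $\omega\in\Omega^k(N,\cL)$, let $\bar\omega$ be equal to $\omega$ on $N$ and to $\iota^*\omega$ on $E$. This form is in $L^2$ by (i). It is weakly closed, because its two pieces are closed and have the same pull-back to $\Sigma$. Let $\Phi(\omega)$ be its orthogonal projection on $\cH^k(M)$.

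\begin{theo}\label{hodge}
The map $\Phi$ induces an isomorphism
$$\ima\big(H^k(N,\cL)\to H^k(N,\cL^\circ)\big)\simeq\cH^k(M).$$
\end{theo}

\begin{proof}
We have to show that $\Phi$ is onto, and that $\Phi(\omega)=0$ exactly when $\omega\in d\,\Omega^{k-1}(N,\cL^\circ)$. Note that $*h$ is smooth, closed and $L^2$ for every $h\in\cH^k(M)$.

Let $\alpha\in\cH^k(M)$. Write $\alpha=\lambda+d\eta$ on $E$ as in Proposition~\ref{stokes}, and extend $\eta$ smoothly to $M$. Then $\alpha-d\eta=\bar\omega$ for a closed $\omega\in\Omega^k(N,\cL)$. For all $h\in\cH^k(M)$,
$$\langle d\eta,h\rangle=\lim_{r\to\infty}\int_{\Sigma_r}\eta\wedge*h=0 .$$
Hence $\Phi(\omega)=\alpha$.

Suppose that $\omega=d\eta$ with $\iota^*\eta\in\cL^\circ$. Then $\iota^*\omega=0$, so $\bar\omega$ vanishes on $E$, and $\langle\bar\omega,h\rangle=\int_\Sigma\eta\wedge*h$ for all $h\in\cH^k(M)$. This is zero, since by Proposition~\ref{stokes} the pull-back of $*h$ to $\Sigma$ is cohomologous to an element of $\cL$. Hence $\Phi(\omega)=0$.

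Conversely, suppose that $\Phi(\omega)=0$, and let $\beta\in\Omega^{n-k}(N,\cL)$ be closed. On $E$ the $n$-form $\bar\omega\wedge\bar\beta$ comes from $\Sigma$, so it vanishes there. By (\ref{kodaira}), $\int_N\omega\wedge\beta=\int_M\bar\omega\wedge\bar\beta=0$. Lemma~\ref{dual} concludes the proof.
\end{proof}

\section{The case of flat ends.}

\subsection{Description of the ends.}\label{geom}
A complete manifold $M$ which is flat outside a compact set has finitely many ends (see for instance \cite{Abr}). They are classified as follows.

\begin{theo}[Eschenburg--Schroeder \cite{ES}]
There is a compact domain $N\subset M$ with smooth boundary such that each component $E$ of $\overline{M\setminus N}$ is isometric to $(Y\times\R^m)/\Gamma$. Here $\Gamma\subset\Isom(Y)\times\Isom(\R^m)$ is a discrete group acting freely, and $Y$, of dimension $\nu=n-m$, is
\begin{enumerate}
\item a half-line, if $\nu=1$;
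\item $[0,\infty)\times\R$ with the metric induced by an immersion $(t,s)\mapsto c(s)+t\,{\bf n}(s)$ into $\R^2$, where $c$ is a curve with unit normal ${\bf n}$, if $\nu=2$;
\item the complement of an open ball in $\R^\nu$, if $\nu\ge3$.
\end{enumerate}
\end{theo}

Put $\Sigma=\partial E$ and $r=1+{\rm dist}(\cdot,\Sigma)$. The normal geodesics identify $E$ with $[1,\infty)\times\Sigma$, and the metric becomes $dr^2+g_r$ with
\begin{equation}\label{metric}
g_r=f^2g_{\partial Y}+g_{\R^m},\qquad f=1+(r-1)\kappa .
\end{equation}
For $\nu=1$ we take $\kappa=0$. For $\nu=2$, $\kappa$ is the curvature of $c$; it is non-negative because $f$ never vanishes. For $\nu\ge3$, $\kappa$ is the inverse of the radius of the ball. In all cases $\kappa$ descends to the compact manifold $\Sigma$, so that
$$1\le f\le Cr .$$
The volume growth of $E$ is at most quadratic if $\nu\le2$, and we then call $E$ parabolic. It is of order $r^\nu$ if $\nu\ge3$.

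\subsection{Parabolic ends.}

\begin{lem}\label{par}
If $E$ is parabolic and oriented, then $(E,\cL)$ is admissible for $\cL=0$, $\cL^\circ=\cH(\Sigma)$.
\end{lem}

\begin{proof}
By (\ref{metric}), at most one direction is stretched, by the factor $f$. In an adapted coframe, the density $|a|^2d\vol$ of a monomial $a$ is thus multiplied by $f$ or by $f^{-1}$. Therefore
$$(Cr)^{-1}\|a\|_1^2\le\|a\|_r^2\le Cr\,\|a\|_1^2\qquad(a\in\Omega(\Sigma)).$$
The second inequality gives (ii). The first one, with (\ref{link}) for the metric $g_1$, gives (iii). Condition (i) is empty.
\end{proof}

\subsection{Non-parabolic ends.}\label{nonparsec}
Now $\Sigma=(\Sph^{\nu-1}\times\R^m)/\Gamma$ with $\nu\ge3$, and $f$ depends only on $r$. Let $\sigma$ be the volume form of the sphere. Let $\cV$ and $\cL$ be the spaces of $\Gamma$-invariant forms of the respective types
$$\sum_Ju_J\,dy^J\qquad\text{and}\qquad\sum_Jv_J\,\sigma\wedge dy^J,$$
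with constant coefficients, $y$ being the coordinate on $\R^m$.

\begin{lem}\label{nonpar}
We have $\cH(\Sigma)=\cV\oplus\cL$. If $E$ is oriented, then $\cL^\circ=\cL$ and $(E,\cL)$ is admissible.
\end{lem}

\begin{proof}
Split $d=d'+d''$ along the sphere and along $\R^m$. Let $\Delta'=d'd'^*+d'^*d'$ and $\Delta''=d''d''^*+d''^*d''$, the adjoints being taken for $g_1$. These operators are symmetric and non-negative in $L^2(\Sigma,g_1)$. Since $g_r$ is locally a product, its Laplacian is $\Delta_r=f^{-2}\Delta'+\Delta''$. Thus $\Delta_r$ is also symmetric in $L^2(\Sigma,g_1)$, and in this space
$$f^{-2}\Delta_1\le\Delta_r\le\Delta_1 .$$
So all the $\Delta_r$ have the same kernel, and their least positive eigenvalues satisfy $\ell_r\ge f^{-2}\ell_1$. Inequality (\ref{link}) for the metric $g_r$ gives (iii).

A harmonic form is annihilated by $\Delta'$ and by $\Delta''$. The first equation says that its lift is $\sum_J(u_J(y)+v_J(y)\sigma)\wedge dy^J$. The second says that $u_J$ and $v_J$ are harmonic on $\R^m$; being bounded, they are constant. Conversely such forms are parallel. As $\Gamma$ preserves the two types, $\cH(\Sigma)=\cV\oplus\cL$.

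In the oriented case the Hodge star exchanges $\cV$ and $\cL$, so $\cL$ has half the dimension of $\cH(\Sigma)$. Since $\sigma\wedge\sigma=0$, it follows that $\cL^\circ=\cL$. Finally $\|\mu\|_r^2=f^{1-\nu}\|\mu\|_1^2$ for $\mu\in\cL$, which gives (i) and (ii) because $\nu\ge3$ and $\kappa>0$.
\end{proof}

Theorem~\ref{hodge} and these two lemmas already compute $\cH^k(M)$. It remains to express the boundary condition $\cL$ by means of a torus.

As $O(\nu)$ is compact, $\Gamma$ projects with finite kernel onto a crystallographic group $\bar\Gamma\subset\Isom(\R^m)$. By Bieberbach's theorems \cite[\S3.2]{Wolf}, the translations of $\bar\Gamma$ form a lattice of finite index, and $\Gamma$, a discrete group of isometries of $\R^n$, has a free abelian subgroup of finite index. So an integer multiple $\Lambda$ of this lattice lifts to a subgroup $\{(\rho(v),v),\ v\in\Lambda\}$ of finite index in $\Gamma$. The compact abelian group $\overline{\rho(\Lambda)}$ has finitely many components. After passing to a further multiple, $\rho$ therefore takes its values in a torus of $SO(\nu)$, and it extends to a smooth homomorphism from $\R^m$ to that torus.

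Fix any lattice $\Lambda$, normal in $\bar\Gamma$, with such a $\rho$, and fix $p\in\Sph^{\nu-1}$. The finite group $G=\bar\Gamma/\Lambda$ acts on $\T=\R^m/\Lambda$, and $(x,y)\mapsto[\rho(y)x,y]$ is a finite covering $\Sph^{\nu-1}\times\T\to\Sigma$. We put
$$\pi(y)=[\rho(y)p,y],\qquad P=\frac1{|G|}\sum_{\gamma\in G}\gamma^*\pi^*\ :\ \Omega(\Sigma)\to\Omega(\T)^G .$$
The isometric product covers considered in \cite{flat} are the case $\rho=1$.

\begin{lem}\label{torus}
The map $P$ is onto, $\cL\subset\ker\pi^*\subset\ker P$, and the inclusion $\cL\subset\ker P$ induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
A torus of $SO(\nu)$ has dimension at most $\nu/2<\nu-1$. So $y\mapsto\rho(y)p$ pulls $\sigma$ back to zero, and $\pi^*\cL=0$.

Pull-back by $(x,y)\mapsto y$ defines a map of complexes $j:\Omega(\T)^G\to\Omega(\Sigma)$ with $Pj=\Id$. Hence $\Omega(\Sigma)=\ima j\oplus\ker P$ as complexes, with $\cV\subset\ima j$ and $\cL\subset\ker P$. By Lemma~\ref{nonpar}, the direct sum of these two inclusions induces an isomorphism in cohomology. So each of them does.
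\end{proof}

\subsection{The main theorem.}

\begin{theo}\label{main}
Let $M$ be complete and flat outside a compact set, and let $N$ be as in \S\ref{geom}. Let $A\subset\Omega(\partial N)$ be the complex of forms annihilated by the operator $P$ of each non-parabolic end. Let $A_c\subset A$ consist of those which also vanish on the boundary of each parabolic end. Then, for every $k$,
$$\cH^k(M)\simeq\ima\big(H^k(N,A_c)\to H^k(N,A)\big).$$
\end{theo}

\begin{proof}
Let $\cL$ now be the direct sum of the spaces of \S\ref{nonparsec} over the non-parabolic ends. Let $\cL^+$ be the sum of $\cL$ and of the spaces $\cH(\partial E)$ of the parabolic ends. By Lemma~\ref{torus} and the Hodge theorem, the inclusions $\cL\subset A_c$ and $\cL^+\subset A$ induce isomorphisms in cohomology. By (\ref{short}), it suffices to prove that
$$\cH^k(M)\simeq\ima\big(H^k(N,\cL)\to H^k(N,\cL^+)\big).$$
If $M$ is oriented, Lemmas~\ref{par} and~\ref{nonpar} show that $\cL^+=\cL^\circ$ and that Theorem~\ref{hodge} applies.

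Otherwise we use the orientation cover. Its ends have the same description, with $\Gamma$ replaced by a subgroup of index at most two. Each of the three spaces in the formula is the invariant part, under the deck involution, of the corresponding space for the cover. The map $\Phi$ commutes with this involution, so the formula follows by taking invariant parts.
\end{proof}

For one parabolic end, $H^k(N,A_c)\simeq H^k_c(M)$ and $H^k(N,A)\simeq H^k(M)$. For one non-parabolic end, $A_c=A=\ker P$. This proves Theorem~\ref{one}.

\subsection{The role of the average.}\label{literal}
Define $A'$ and $A'_c$ like $A$ and $A_c$, with $\pi^*$ in place of $P$. Then $A/A'=A_c/A'_c$ is the sum $Q$ of the complexes $\ker P/\ker\pi^*$ of the non-parabolic ends.

\begin{pro}
We have
$$\ima\big(H^k(N,A'_c)\to H^k(N,A')\big)\simeq\cH^k(M)\oplus H^{k-1}(Q).$$
An end with $\rho=1$ contributes $H^*(\T)^{G_p}/H^*(\T)^G$ to $H^*(Q)$, where $G_p\subset G$ is the image of the stabilizer of $p$ in $\Gamma$.
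\end{pro}

\begin{proof}
We have $\cL\subset A'_c\subset A_c$, and $H^*(N,\cL)\to H^*(N,A_c)$ is bijective. So the long exact sequence given by (\ref{short}) for $A'_c\subset A_c$ splits. The same holds for $\cL^+\subset A'\subset A$, and we get
\begin{align*}
H^k(N,A'_c)&=H^k(N,\cL)\oplus H^{k-1}(Q),\\
H^k(N,A')&=H^k(N,\cL^+)\oplus H^{k-1}(Q).
\end{align*}
The natural map respects these sums and is the identity on $H^{k-1}(Q)$. This proves the formula.

If $\rho=1$, then $G_p$ acts freely on $\T$ and $\pi$ embeds $\T/G_p$ in $\Sigma$. Thus $\ima\pi^*=\Omega(\T)^{G_p}$, and $\pi^*$ identifies $\ker P/\ker\pi^*$ with a subcomplex complementary to $\Omega(\T)^G$ in $\Omega(\T)^{G_p}$.
\end{proof}

So, in the setting of \cite{flat}, the average can be omitted in all degrees if and only if $H^*(\T)^{G_p}=H^*(\T)^G$ for each non-parabolic end.

Here is an example where it cannot be omitted, which can be checked directly. Let $M$ be the quotient of $\R^3\times(\R^2/\mathbb{Z}^2)$ by the free involution
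$$(x,y_1,y_2)\mapsto(-x,\ y_1+\tfrac12,\ -y_2).$$
It is complete, flat and of infinite volume, so $\cH^*(M)=0$ by Bochner's formula. On the other hand $\pi$ embeds the $2$-torus $\T$ in $\partial N$, and $N$ retracts onto a Klein bottle, so that $H^2(N)=0$. Hence $H^2(\T)=\R$ injects into $H^3(N,\ker\pi^*)$.

\subsection{The $L^2$ Euler characteristic.}
The Chern--Gauss--Bonnet formula of \cite{flat} follows from Theorem~\ref{main} as in that paper. Suppose that no end is parabolic. Then $\cH^*(M)\simeq H^*(N,A)$, and $\Omega(N)/\Omega(N,A)$ is the sum of the complexes $\Omega(\T)^G$. Hence
$$\sum_k(-1)^k\dim\cH^k(M)=\chi(N)-\sum_E\frac1{|G|}\sum_{\gamma\in G}\det\big(\Id-\gamma^*|_{H^1(\T)}\big),$$
where the determinant is $1$ if $\T$ is a point. Let $M$ be oriented and of even dimension. Along $\partial N$ the metric is flat, so the boundary integrand in Chern's formula is the product of the principal curvatures divided by the volume of the unit sphere $\Sph^{n-1}$. Thus $\chi(N)$ is the integral of the Euler form over $M$, plus $1/|\Gamma|$ for each end with $m=0$.

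\end{document}
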